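\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}
\usepackage[margin=3cm,heightrounded=true,centering]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\vol}{vol}
\newcommand{\scri}{\mathscr{I}}

\title[A short proof of stationary anti-de Sitter rigidity]{A short proof of conformal rigidity for stationary asymptotically anti-de Sitter spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In anti-de Sitter (AdS) spacetime, the light rays emitted from a point of conformal infinity all meet again at the antipode of that point. Paternain and Woolgar proved that this property singles out the conformal class of AdS among globally stationary, asymptotically AdS spacetimes. We give a short proof of their theorem and of the theorem on magnetic geodesics that lies behind it. The travel time of a light ray is an action integral in the optical manifold, and the length of a curve is the mean of the actions of its two orientations. This converts the hypothesis into a lower bound for lengths, and Santal\'o's formula shows that every light ray attains the bound. No rigidity theorem is quoted: we also prove the case of Bangert's hemisphere theorem that is needed.
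\end{abstract}

\maketitle

\section{Introduction}\label{section1}

\noindent Light that passes a massive body is delayed. In anti-de Sitter spacetime there is no such delay, in the following sense. The conformal infinity $\scri$ of an $(n+1)$-dimensional asymptotically AdS spacetime, $n\ge 2$, is the cylinder $\mathbb{R}\times\mathbb{S}^{n-1}$ with the conformal class of $-dt^2+g_{\rm can}$, where $g_{\rm can}$ is the unit round metric. The future null geodesics of this cylinder that leave $p=(t,x)$ reconverge at $q=(t+\pi,-x)$, the \emph{spacetime antipode} of $p$. In AdS, the null geodesics that leave $p$ and cross the interior arrive at $q$ as well. Paternain and Woolgar asked about the converse.

\begin{question}[{\cite[Question 1.2]{PW}}]\label{question}
Suppose that, in an asymptotically AdS spacetime, all null geodesics issuing from any given point of $\scri$ arrive at its spacetime antipode. Must the spacetime be conformally isometric to AdS?
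\end{question}

This is a rigidity question for the positive mass theorem of \cite{PSW}. Its Riemannian relatives are Blaschke's wiedersehen problem \cite{Besse} and Bangert's characterization of the hemisphere by geodesic chords of constant length \cite{Bangert}. A de Sitter counterpart is treated in \cite{SSW}. The main result of \cite{PW} is the following, which we state precisely as Theorem \ref{thm:stationary}.

\begin{theorem}[Paternain--Woolgar]
For globally stationary spacetimes, the answer to Question \ref{question} is yes.
\end{theorem}

Our purpose is to give a simpler proof. As in \cite{PW}, we project light rays to magnetic chords of the optical manifold, so that travel time becomes the Ma\~n\'e action $A$. One must then show that if every chord has action $\pi$, the magnetic field vanishes and the manifold is a hemisphere. The proof in \cite{PW} first determines the whole scattering relation, using conical Lagrangian submanifolds and a limit of probability measures along nearly tangent chords. It then minimizes a free-time action above Ma\~n\'e's critical value, compares each chord with a second chord supplied by the scattering relation, and ends by quoting Bangert's theorem.

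The proof given here rests on an identity. If $\bar c$ is the curve $c$ run backwards and $L$ denotes Riemannian length, then
\begin{equation}\label{eq:key}
2L(c)=A(c)+A(\bar c).
\end{equation}
A curve of least action between antipodal boundary points either stays in the boundary or contains a chord, and in both cases its action is at least $\pi$. By \eqref{eq:key}, every curve between antipodes then has \emph{length} at least $\pi$. But Santal\'o's formula says that the mean length of the chords is $\pi$. So the chords are shortest curves, and the magnetic field does not bend them. In this argument only the endpoints of chords matter, and their exit directions are never determined. A second use of Santal\'o's formula, together with Jensen's inequality, identifies the hemisphere.

Several ingredients have earlier sources. The combination of time reversal with Santal\'o's formula goes back to \cite[Theorem 6.3]{DPSU}; see also \cite{AP} for a related symmetrization of Finsler metrics. In \cite[Remark 4.2]{PW}, Santal\'o's formula is applied just as we apply it, but under the extra hypothesis that antipodes are at distance $\pi$. Our point is that \eqref{eq:key} makes this hypothesis automatic. The alternative for minimizers appears in \cite[Lemma 4.14]{PW}, and our Lemmas \ref{lem:glancing}--\ref{lem:antipodes} are shorter treatments of facts proved in \cite[Section 4]{PW}, where the radial vector field of Lemma \ref{lem:antipodes} is also used. The identification of the hemisphere follows the method of Berger and Kazdan \cite[Appendices D and E]{Besse}; compare \cite{Croke}. We include its proof, and we assume none of the results just mentioned.

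Section \ref{section2} fixes the setting and lists three standard facts about magnetic geodesics. In Subsection \ref{subsection3.1} we state the magnetic rigidity theorem and deduce the spacetime theorem from it. Subsection \ref{subsection3.2} contains the auxiliary lemmas, and Subsection \ref{subsection3.3} contains the proof. Appendix \ref{appendixA} relates null geodesics to magnetic geodesics, and Appendix \ref{appendixB} proves the inequality of Berger and Kazdan in the form we use.

\section{Background}\label{section2}

\subsection{Stationary spacetimes}\label{subsection2.1}
Throughout, $\Sigma$ is a compact connected manifold-with-boundary of dimension $n\ge2$, with interior $\Sigma^\circ$ and inclusion $\iota:\partial\Sigma\to\Sigma$. It carries a Riemannian metric $h$ and a 1-form $\omega$, both smooth on $\Sigma^\circ$ and at least $C^2$ on $\Sigma$.

\begin{definition}[Stationary asymptotically AdS spacetime]\label{def:spacetime}
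A \emph{globally stationary, asymptotically AdS spacetime} is $M=\mathbb{R}\times\Sigma^\circ$ with a metric
\begin{equation}\label{eq:metric}
g=N^2\tilde g,\qquad \tilde g=-(dt+\omega)^2+h,
\end{equation}
where $N$ is a positive function on $\Sigma^\circ$, $\partial\Sigma\simeq\mathbb{S}^{n-1}$, and $\scri=\mathbb{R}\times\partial\Sigma$ is totally geodesic for $\tilde g$. We call $(\Sigma,h)$ the \emph{optical manifold}.
\end{definition}

This is what we need of the setting of \cite[Section 2]{PW}, where the optical metric is written $\tilde h$. The condition on $\scri$ follows from the usual Ricci asymptotics. These make $\scri$ umbilic in every conformal gauge, and its second fundamental form vanishes on $\partial_t$ because a unit Killing field is geodesic. We do not assume asymptotic simplicity.

\subsection{Magnetic geodesics}\label{subsection2.2}
Let $\Omega=d\omega$ and define $Y$ by $\langle Y(v),w\rangle=\Omega(v,w)$. A \emph{magnetic geodesic} is a unit speed solution of $\nabla_{\dot\gamma}\dot\gamma=Y(\dot\gamma)$, and $\gamma_v$ denotes the one with initial velocity $v$. We extend $h$ and $\omega$ slightly beyond $\partial\Sigma$ so that $\gamma_v$ is defined near the boundary. The \emph{Ma\~n\'e action} of a Lipschitz curve $c$ is
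\[
A(c)=L(c)-\int_c\omega .
\]
Reversing $c$ changes the sign of the last term, which gives \eqref{eq:key}.

Let $S\Sigma$ be the unit tangent bundle, with Liouville measure $\mu_L$. Let $\partial_+S\Sigma$ be the set of strictly inward unit vectors on $\partial\Sigma$, with the measure $d\mu=\langle v,\nu\rangle\,dv\,dx$, where $\nu$ is the inward unit normal. For $v\in\partial_+S\Sigma$, let $\tau(v)\in(0,\infty]$ be the time at which $\gamma_v$ first returns to $\partial\Sigma$. If $\tau(v)$ is finite, we call $\gamma_v|_{[0,\tau(v)]}$ a \emph{chord}. We use three standard facts.

\begin{itemize}
\item[(a)] \emph{First variation} \cite[Section 2.2]{DPSU}. For a $C^1$ family of magnetic geodesic segments that start at $x$ with velocity $v$ and end at $y$ with velocity $w$,
\[
dA=(w^\flat-\omega)(dy)-(v^\flat-\omega)(dx).
\]
\item[(b)] \emph{Regularity of minimizers} \cite[Chapters 6 and 11]{BCS}. If $|\omega|<1$, then $A$ is the length functional of the Finsler metric $|v|-\omega(v)$. A curve in $\Sigma^\circ$ that locally minimizes $A$ is therefore a magnetic geodesic when parametrized by $h$-arclength.
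\item[(c)] \emph{Santal\'o's formula} \cite[Appendix A]{DPSU}. For measurable $f\ge0$ on $S\Sigma$,
\begin{equation}\label{eq:santalo}
\int_{\partial_+S\Sigma}\int_0^{\tau(v)}f(\dot\gamma_v(s))\,ds\,d\mu(v)=\int_V f\,d\mu_L ,
\end{equation}
where $V$ is the image of the injective map $(v,s)\mapsto\dot\gamma_v(s)$, $0<s<\tau(v)$. This is a change of variables which uses only that the magnetic flow preserves $\mu_L$. It requires no convexity or non-trapping hypothesis.
\end{itemize}

\section{The stationary case}\label{section3}

\subsection{The rigidity result}\label{subsection3.1}
The following statement combines Theorem 4.1 and Corollary 4.3 of \cite{PW}.

\begin{theorem}[Magnetic rigidity]\label{thm:magnetic}
Suppose that
\begin{itemize}
\item[i)] $\partial\Sigma$ is totally geodesic and isometric to the unit round $\mathbb{S}^{n-1}$,
\item[ii)] $\iota^*\omega=0$,
\item[iii)] every chord has action $\pi$, and
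\item[iv)] $\max_\Sigma|\omega|<1$.
\end{itemize}
Then $d\omega=0$ and $(\Sigma,h)$ is isometric to the unit hemisphere.
\end{theorem}

Before proving it, we deduce the main theorem, which is Theorem 4.4 of \cite{PW}.

\begin{theorem}[Stationary rigidity]\label{thm:stationary}
Let $(M,g)$ be a globally stationary, asymptotically AdS spacetime. Suppose that the level sets of $t$ are spacelike and that $\tilde g$ induces $-dt^2+g_{\rm can}$ on $\scri$. If every future null geodesic from each $p\in\scri$ passes through the spacetime antipode of $p$, then $(M,g)$ is conformally isometric to anti-de Sitter spacetime.
\end{theorem}

\begin{proof}
The form of the induced metric gives $\iota^*\omega=0$ and $\iota^*h=g_{\rm can}$, and $\partial\Sigma$ is totally geodesic by Appendix \ref{appendixA}. The level sets of $t$ carry the metric $h-\omega\otimes\omega$, so $|\omega|<1$.\footnote{If the level sets are assumed spacelike only over $\Sigma^\circ$, choose a smooth $f$ vanishing on $\partial\Sigma$ with $|\omega-df|<1$ along $\partial\Sigma$; this is possible since $\iota^*\omega=0$. For small $\epsilon>0$, the form $\omega-\epsilon\,df=(1-\epsilon)\omega+\epsilon(\omega-df)$ has norm less than $1$ on all of $\Sigma$. We pass to it by replacing $t$ with $t+\epsilon f$, which changes nothing on $\scri$.}
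By Appendix \ref{appendixA}, a chord $\gamma$ from $x$ to $y$ lifts to a future null geodesic from $(0,x)$ to $(A(\gamma),y)$. The lift meets the totally geodesic hypersurface $\scri$ transversally, so it ends there. By hypothesis its endpoint is $(\pi,-x)$, and hence $A(\gamma)=\pi$.

Theorem \ref{thm:magnetic} now shows that $\Sigma$ is the unit hemisphere and that $\omega$ is closed, so $\omega=dF$ for some function $F$. Then $\tilde g=-(d(t+F))^2+h$. This is the product metric on a line times a hemisphere, whose interior is conformal to AdS.
\end{proof}

\subsection{Auxiliary lemmas}\label{subsection3.2}
For the rest of this section we assume the hypotheses of Theorem \ref{thm:magnetic}. With $\delta=1-\max|\omega|>0$, every curve satisfies $\delta L\le A\le 2L$. Therefore
\begin{equation}\label{eq:bound}
\pi/2\le L(\gamma)\le\pi/\delta\qquad\text{for every chord }\gamma .
\end{equation}

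\begin{lemma}[Tangent directions]\label{lem:glancing}
The great circles of $\partial\Sigma$ are magnetic geodesics. Hence a magnetic geodesic in $\Sigma$ that contains an interior point can meet $\partial\Sigma$ only transversally.
\end{lemma}

\begin{proof}
Let $v$ be a unit vector tangent to $\partial\Sigma$. It is a limit of inward vectors, whose magnetic geodesics stay in $\Sigma$ for $0\le s\le\pi/2$ by \eqref{eq:bound}. So $\gamma_v$ does too. If $\rho\ge0$ is a boundary defining function, then, as $\partial\Sigma$ is totally geodesic,
\[
0\le(\rho\circ\gamma_v)''(0)=\Omega(v,\nabla\rho).
\]
Replacing $v$ by $-v$ gives equality. Since also $\iota^*\Omega=0$, the form $\Omega$ vanishes at every boundary point. This proves the first claim, and the second follows from uniqueness for ordinary differential equations.
\end{proof}

\begin{lemma}[No trapping]\label{lem:trapping}
Every unit vector over $\Sigma^\circ$ is tangent to a chord, and $\tau$ is finite and $C^1$ on $\partial_+S\Sigma$.
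\end{lemma}

\begin{proof}
Let $U\subset S\Sigma^\circ$ be the set of vectors tangent to chords. By Lemma \ref{lem:glancing}, it consists of the vectors whose magnetic geodesics reach $\partial\Sigma$ in both time directions, and it is open. If $v\notin U$, then $\gamma_v$ stays in $\Sigma^\circ$ throughout $[0,\pi/\delta]$ or throughout $[-\pi/\delta,0]$. The same then holds for nearby vectors, which lie outside $U$ by \eqref{eq:bound}. So $U$ is closed. It is nonempty, because \eqref{eq:santalo} with $f=1$ shows that $\tau$ is finite almost everywhere. As $S\Sigma^\circ$ is connected, $U=S\Sigma^\circ$. The last claim follows by transversality.
\end{proof}

\begin{lemma}[Antipodes]\label{lem:antipodes}
Every chord from $x$ ends at $-x$.
\end{lemma}

\begin{proof}
Describe a chord by its initial point $x$ and the tangential part $\xi\in T_x^*\partial\Sigma$, $|\xi|<1$, of its initial velocity. Let $\sigma(x,\xi)=(y,\eta)$ be its endpoint and the tangential part of its final velocity. Since $A$ is constant and $\iota^*\omega=0$, fact (a) says that $\sigma$ preserves the canonical 1-form $\lambda=\xi\,dx$. So $\sigma$ preserves the symplectic form $d\lambda$, and hence the radial field $Z=\xi\,\partial_\xi$, which is determined by $d\lambda(Z,\cdot)=\lambda$. As $Z$ is tangent to the fibres, for $|\xi|=1$ the endpoint $y(x,r\xi)$ is independent of $r\in[0,1)$.

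Now let $r\to1$. By \eqref{eq:bound} and Lemma \ref{lem:glancing}, a subsequence of these chords converges in $C^1$ to an arc of a great circle from $x$ to $y$. The arc has action $\pi$, and so it has length $\pi$. Thus $y=-x$.
\end{proof}

\begin{remark}
In the setting of Theorem \ref{thm:stationary}, Lemma \ref{lem:antipodes} is part of the hypothesis. If the spacetime is asymptotically simple, so is the first claim of Lemma \ref{lem:trapping}.
\end{remark}

The last lemma is a case of the Berger--Kazdan inequality. It is proved in Appendix \ref{appendixB}.

\begin{lemma}[Jacobi determinants]\label{lem:BK}
Let $R(s)$, $0\le s\le\pi$, be a continuous family of symmetric $m\times m$ matrices, $m\ge1$. Let $J(a,\cdot)$ solve $J''+RJ=0$ with $J(a,a)=0$ and $J'(a,a)=I$. Suppose that $J(0,s)$ is invertible for $0<s<\pi$ and that $J(0,\pi)=0$. Then
\[
D:=\iint_{0<a<b<\pi}\big(\det J(a,b)-\sin^m(b-a)\big)\,da\,db\ge0,
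\]
with equality only if $R\equiv I$.
\end{lemma}

\subsection{Proof of the main result}\label{subsection3.3}

\begin{proof}[Proof of Theorem \ref{thm:magnetic}]
\emph{Step 1. Every curve between antipodes has length at least $\pi$.}
Fix $x\in\partial\Sigma$. Among Lipschitz curves in $\Sigma$ from $x$ to $-x$ there is one, $c_0$, of least action. Indeed, $A\ge\delta L$ bounds the lengths in a minimizing sequence. In constant speed parametrization a subsequence converges uniformly, with weakly converging derivatives, and in such a limit $L$ is lower semicontinuous and $\int\omega$ is continuous.

If $c_0$ lies in $\partial\Sigma$, then $A(c_0)=L(c_0)\ge\pi$. Otherwise, by fact (b) and Lemma \ref{lem:glancing}, the closure of a maximal interior arc of $c_0$ is a chord. This arc has action $\pi$ and the rest of $c_0$ has nonnegative action, so again $A(c_0)\ge\pi$. Since $x$ was arbitrary, both orientations of any curve $c$ between antipodes have action at least $\pi$. By \eqref{eq:key}, $L(c)\ge\pi$.

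\smallskip
\emph{Step 2. The magnetic field vanishes.}
By Lemma \ref{lem:trapping}, \eqref{eq:santalo} holds with $V=S\Sigma^\circ$. Apply it to the functions $1$ and $1-\omega(v)$. They have the same integral over $S\Sigma$ because $\omega(v)$ is odd in $v$, so
\begin{equation}\label{eq:mean}
\int_{\partial_+S\Sigma}L(\gamma_v)\,d\mu=\mu_L(S\Sigma)=\int_{\partial_+S\Sigma}A(\gamma_v)\,d\mu=\pi\,\mu(\partial_+S\Sigma).
\end{equation}
Each chord has length at least $\pi$, by Lemma \ref{lem:antipodes} and Step 1. By \eqref{eq:mean} and continuity, each has length exactly $\pi$. So each chord $\gamma$ is a shortest curve between its endpoints, hence a geodesic of $h$, and $Y(\dot\gamma)=0$. Every unit vector over $\Sigma^\circ$ is tangent to a chord, so $Y=0$ and $d\omega=0$.

\smallskip
\emph{Step 3. The metric is round.}
Let $m=n-1$. Along a chord $\gamma$, write the Jacobi operator in a parallel orthonormal normal frame as $R_\gamma$, and define $J_\gamma$ and $D_\gamma$ as in Lemma \ref{lem:BK}. That lemma applies: $\gamma$ minimizes length, so it has no conjugate points before its end, and $J_\gamma(0,\pi)=0$ because all chords from $x$ reach $-x$ at time $\pi$.

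Let $z\in\Sigma^\circ$. Every geodesic from $z$ is part of a chord, and so it minimizes until it reaches $\partial\Sigma$. Hence $\exp_z$ is injective and nonsingular up to that time. The integral of its Jacobian in polar coordinates is therefore at most $\vol(\Sigma)$. Integrating over $z$ and using \eqref{eq:santalo}, we obtain
\begin{equation}\label{eq:volume}
\int_{\partial_+S\Sigma}\iint_{0<a<b<\pi}\det J_{\gamma_v}(a,b)\,da\,db\,d\mu(v)\le\vol(\Sigma)^2 .
\end{equation}
For the unit hemisphere, \eqref{eq:volume} is an equality and its integrand is $\sin^m(b-a)$. The number $\mu(\partial_+S\Sigma)$ depends only on the boundary metric, and it determines $\vol(\Sigma)$ by \eqref{eq:mean}. So both numbers have the same values as for the hemisphere. Subtracting the hemisphere's identity from \eqref{eq:volume} gives $\int D_{\gamma_v}\,d\mu\le0$. By Lemma \ref{lem:BK} and continuity, $R_\gamma\equiv I$ on every chord.

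Finally, fix $x\in\partial\Sigma$ and consider $(s,v)\mapsto\gamma_v(s)$, for $0<s<\pi$ and inward unit vectors $v$ at $x$. Since $J_{\gamma_v}(0,s)=(\sin s)I$, this map pulls $h$ back to $ds^2+\sin^2\!s\,g_{\rm can}$, the metric of the open hemisphere in polar coordinates about a point of the equator. The map is injective because chords minimize. It extends continuously to the closed hemisphere and sends the equator into $\partial\Sigma$, so its image is closed as well as open in $\Sigma^\circ$. It is therefore an isometry of the open hemisphere onto $\Sigma^\circ$, and it extends to an isometry of their completions.
\end{proof}

\appendix

\section{Null geodesics in stationary spacetimes}\label{appendixA}

\noindent Up to parametrization, $g$ and $\tilde g$ have the same null geodesics. The geodesics $(t(s),\gamma(s))$ of $\tilde g$ are the extremals of the Lagrangian
\[
\tfrac12|\dot\gamma|^2-\tfrac12\big(\dot t+\omega(\dot\gamma)\big)^2 .
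\]
The equation for $t$ says that $E=\dot t+\omega(\dot\gamma)$ is constant. The remaining equations are then the Euler--Lagrange equations of $\frac12|\dot\gamma|^2-E\,\omega(\dot\gamma)$, namely
\[
\nabla_{\dot\gamma}\dot\gamma=E\,Y(\dot\gamma).
\]
Taking $E=0$, we see that geodesics of $h$ lift to geodesics of $\tilde g$. Since $\scri$ is totally geodesic, so is $\partial\Sigma$. Taking $E=1$, we see that magnetic geodesics lift to future null geodesics. Along these lifts $\dot t=1-\omega(\dot\gamma)$, so the elapsed time is $A(\gamma)$.

\section{The Jacobi field inequality used in Section \ref{section3}}\label{appendixB}

\begin{proof}[Proof of Lemma \ref{lem:BK}]
Put $K(s)=J(0,s)$. Since $K(\pi)=0$, the matrix $K'(\pi)$ is invertible. So $P(s)=K(s)/\sin s$ is continuous and invertible on $[0,\pi]$, with $P(0)=I$. Let $\phi=\log\det P$. The Wronskian of $K$ with itself vanishes, so $K^TK'$ is symmetric. Using this, one checks by differentiation that for $0<a<b<\pi$,
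\begin{align*}
J(a,b)&=K(b)\Big(\int_a^b(K^TK)^{-1}dr\Big)K(a)^T\\
&=\sin(b-a)\,P(b)\Big(\int_a^b(P^TP)^{-1}d\kappa_{ab}\Big)P(a)^T,
\qquad d\kappa_{ab}=\frac{\sin a\,\sin b}{\sin(b-a)}\,\frac{dr}{\sin^2r}.
\end{align*}
Here $\kappa_{ab}$ is a probability measure on $[a,b]$. The function $\log\det$ is strictly concave on positive definite matrices, so Jensen's inequality and $e^u\ge1+u$ give
\begin{equation}\label{eq:jensen}
\frac{\det J(a,b)}{\sin^m(b-a)}-1\ge\phi(a)+\phi(b)-2\int_a^b\phi\,d\kappa_{ab}.
\end{equation}

Multiply by $\sin^m(b-a)$ and integrate over $0<a<b<\pi$. The left side gives $D$. By Fubini's theorem, the right side gives $\int_0^\pi\phi(r)\big(C-2G(r)/\sin^2r\big)\,dr$, where
\[
C=\int_0^\pi\sin^mu\,du,\qquad G(r)=\int_0^r\!\int_r^\pi\sin a\,\sin b\,\sin^{m-1}(b-a)\,db\,da .
\]
Differentiating $G$, and substituting $b=r+u$ and $a=r+u-\pi$, we find
\begin{align*}
G'(r)&=\sin r\Big(\int_r^\pi\sin b\,\sin^{m-1}(b-r)\,db-\int_0^r\sin a\,\sin^{m-1}(r-a)\,da\Big)\\
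&=\sin r\int_0^\pi\sin(r+u)\sin^{m-1}u\,du=C\sin r\cos r .
\end{align*}
Hence $2G(r)=C\sin^2r$. The right side therefore integrates to zero, and $D\ge0$.

If $D=0$, then equality holds in \eqref{eq:jensen} for all $a<b$. By strict concavity $P^TP$ is constant, so $K^TK=(\sin^2s)I$. As $K^TK'$ is symmetric, it follows that $K^TK'=(\sin s\cos s)I$, that is, $K'=(\cot s)K$. Thus $K=(\sin s)I$ and $R\equiv I$.
\end{proof}

\end{document}
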